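\documentclass[12pt]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{On the degrees of generators for diagonal invariants of simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a simple Lie algebra with $N$ positive roots and Coxeter number $h$, we show that the ring of invariants of sufficiently many elements needs a generator of degree $N+h$ and a relation of degree at least $2(N+h)$. The first bound extends Kuzmin's lower bound for matrix invariants to all types. We also prove Kuzmin's bound $r(r+1)/2$ for the orthogonal group $O_r$, and find the exact generating degree for $O_4$.
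\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Let $\g$ be a complex simple Lie algebra of rank $n$, with adjoint group $G$, Weyl group $W$ and Coxeter number $h$. The invariant theory of one element of $\g$ is completely understood. The ring $\C[\g]^G$ is a polynomial ring whose largest generator has degree $h$. If $V_\lambda$ is the simple $G$--module of highest weight $\lambda$, then the equivariant polynomial maps $\g\to V_\lambda$ form a free $\C[\g]^G$--module, and the largest degree of a generator is the height $\hgt(\lambda)$, \cite{kos}.

\subsection{}
For $m$ elements, with $G$ acting diagonally, the corresponding objects are
$$A_m=\C[\g^m]^G \qquad\text{and}\qquad M_m(\lambda)=(\C[\g^m]\otimes V_\lambda)^G .$$
It is an old problem to find the degrees in which these are generated.

Most of what is known concerns type $A$. By work of Procesi and Formanek, the least degree $d(r)$ in which the $GL_r$--invariants of any number of $r\times r$ matrices are generated is the nilpotency index in the Nagata--Higman theorem, \cite{pro}, \cite{for}. Kuzmin and Razmyslov proved, respectively, the two inequalities
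$$r(r+1)/2\leq d(r)\leq r^2,$$
\cite{kuz}, \cite{raz}. Goel has recently lowered the upper bound to $r^2-2$ for $r\geq 3$, \cite{goel}. Kuzmin conjectured that his bound is exact. This is known for $r\leq 4$, the last case by a computation of Vaughan-Lee, \cite{vl}.

\subsection{}
For the other groups there is much less information. Procesi's results bound the generating degree for the orthogonal and symplectic invariants of $r\times r$ matrices above by $d(r)$, \cite{pro}, and for $O_3$ the exact value is $6$, \cite{lop}. Lower bounds can be transferred from the stabiliser of a closed orbit, a technique used by Derksen and Makam in \cite{dm}. Applied to a Levi subgroup of type $A$ and combined with Kuzmin's theorem, it gives about $r^2/8$ for $O_r$, $\mathfrak{so}_r$ and $\mathfrak{sp}_r$, and $36$ for $E_8$. We know of no better general lower bounds in the literature.

\subsection{}
\label{main}
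In this paper we find the form that Kuzmin's bound takes for an arbitrary root system. Throughout, a \textit{generator} means a member of a minimal homogeneous generating set. Let $N$ be the number of positive roots and $f$ the index of the root lattice in the weight lattice.
\begin{thm}
Let $\g$ be a simple Lie algebra.
\begin{enumerate}
\item Let $\lambda\neq 0$ be a dominant weight in the root lattice. For $m\geq 2$ the $A_m$--module $M_m(\lambda)$ has a generator of degree at least $N+\hgt(\lambda)$. For $m\geq n+1$ it has generators in every degree from $\hgt(\lambda)$ to $N+\hgt(\lambda)$.
\item For $m\geq 3$ the ring $A_m$ has a generator of degree at least $N+h$. For $m\geq n+2$ it has generators in every degree from $h$ to $N+h$.
\item The ring $A_2$ has at least $|W|/f$ generators. One of them has degree at least $N+h-1$, and at least $N+h$ in types $G_2$, $F_4$ and $E_8$.
\item For $m\geq N+h$ the ideal of relations of $A_m$ is not generated in degrees less than $2(N+h)$.
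\end{enumerate}
Let $r\geq 3$, and let $O_r$ act by conjugation on $m$--tuples of $r\times r$ matrices, either arbitrary or symmetric.
\begin{enumerate}
\setcounter{enumi}{4}
\item For $m\geq r+1$ the ring of invariants has a generator of degree $r(r+1)/2$. For $r=4$ and $m\geq 5$ the largest degree of a generator is exactly $10$.
\end{enumerate}
\end{thm}
The number $N+h$ always exceeds half the dimension of $\g$. Its values are as follows.
$$\begin{array}{c|c|c|c|c|c|c|c}
\mathfrak{sl}_r & B_n,\ C_n & D_n & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
r(r+1)/2 & n(n+2) & (n-1)(n+2) & 12 & 36 & 48 & 81 & 150
\end{array}$$
The first entry is Kuzmin's bound, which is not new. Asymptotically, the theorem improves the bounds of 1.3 by a factor of two for $\mathfrak{so}_r$ and $\mathfrak{sp}_r$, and by a factor of four for $O_r$.

\subsection{}
The proof explains the two summands of $N+h$ separately. We evaluate an invariant with some arguments in a Cartan subalgebra $\h$, and the others at root vectors for the nodes of the extended Dynkin diagram. It takes $h$ such vectors to reach weight zero. So if an invariant of degree $h$ in the latter arguments is a product, then either its value vanishes or one factor contributes a $W$--invariant polynomial. The space of generators therefore maps to a coinvariant ring of $W$. The Lie bracket shows that this map is surjective, and $N$ is the top degree of the classical coinvariant ring. The statement on relations is deduced from a general fact about reductive groups, Proposition \ref{double}.

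\subsection{}
Apart from the case of $O_4$, our results are lower bounds only. We do not prove Kuzmin's conjecture, and we do not know whether $A_m$ is generated in degrees at most $N+h$ in the other types. Part (5) does show that Kuzmin's conjecture would determine the exact generating degree for $O_r$ as well.

\subsection{}
Section 2 fixes notation and contains two lemmas on the Cartan subalgebra. We treat covariants in Section 3, invariants in Section 4 and orthogonal groups in Section 5. Section 6 deals with relations and completes the proof of Theorem \ref{main}.

\section{Generators and coinvariants}
\subsection{}
Let $T\subset G$ be a maximal torus with Lie algebra $\h$. Let $R$ be the root system, $\Pi=\{\alpha_1,\ldots,\alpha_n\}$ a set of simple roots and $\theta$ the highest root. Put $\alpha_0=-\theta$ and $\widetilde\Pi=\Pi\cup\{\alpha_0\}$. The linear relations among $\widetilde\Pi$ are the multiples of a single relation
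$$\sum_{i=0}^n m_i\alpha_i=0,\qquad\text{where } m_0=1,\quad m_i\in\mathbb{Z}_{>0},\quad \sum_{i=0}^n m_i=h.$$
In particular $\hgt(\theta)=h-1$. We refer to \cite[Chapters V and VI]{bou} for root systems and Weyl groups.

Choose root vectors $e_\alpha$, and write $x_\alpha$ for the coefficient of $e_\alpha$ in $x\in\g$. Set $e_i=e_{\alpha_i}$ and $e=e_1+\cdots+e_n$. Since $G$ is adjoint, the simple roots identify $T$ with $(\C^*)^n$. Let $\tau(s)\in T$ be the element on which they all take the value $s$. For $w\in W$ let $\dot w$ be a representative in the normaliser $N_G(T)$.

\subsection{}
\label{gens}
For a connected graded algebra $A$ and a graded $A$--module $M$ put
$$Q(A)=A_+/A_+^2,\qquad Q(M)=M/A_+M.$$
Minimal homogeneous generating sets are the lifts of homogeneous bases of these spaces. Setting the last argument equal to zero splits the inclusions $A_m\subset A_{m+1}$ and $M_m(\lambda)\subset M_{m+1}(\lambda)$. Hence a generator remains a generator when $m$ increases.

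\subsection{}
\label{rank}
For $k\geq 1$ define the coinvariant ring
$$D_k=\frac{\C[\h^k]}{\langle \C[\h^k]^W_+\rangle}.$$
By Chevalley's theorem $D_1$ affords the regular representation of $W$, and $\C[\h]\cong\C[\h]^W\otimes D_1$ as graded modules over $W$ and $\C[\h]^W$. The ring $D_1$ is non--zero exactly in degrees $0,\ldots,N$ and satisfies Poincar\'e duality. Its component of degree $N$ is the sign representation $\ep$, so its component of degree $N-1$ is $\ep\otimes\h$.

Let $\delta=\prod_{\alpha\in R}\alpha\in\C[\h]^W$. For a linear character $\chi$ of a subgroup $\Omega\subseteq W$, a superscript $\chi$ denotes the subspace on which $\Omega$ acts by $\chi$.
\begin{lem}
Let $J$ be a graded $\C[\h]^W$--submodule of $\C[\h]^\chi$. Suppose that for each $\varphi\in\C[\h]^\chi$ there is some $j$ with $\delta^j\varphi\in J$. Then $J/\C[\h]^W_+J$ has dimension at least $|W|/|\Omega|$, and it is non--zero in some degree greater than or equal to the top degree of $D_1^\chi$.
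\end{lem}
\begin{proof}
The module $\C[\h]^\chi\cong\C[\h]^W\otimes D_1^\chi$ is free of rank $|W|/|\Omega|$. The submodule $J$ has the same rank, so it needs at least that many generators.

Choose a homogeneous basis of $D_1^\chi$, and let $b$ be a member of top degree $d$. Taking the coefficient of $b$ is a $\C[\h]^W$--linear map $\C[\h]^\chi\to\C[\h]^W$ which vanishes in degrees less than $d$. It does not vanish on $J$, since $J$ contains some $\delta^jb$. Hence $J$ is not generated in degrees less than $d$.
\end{proof}

\subsection{}
\label{extend}
We will verify the hypothesis of Lemma \ref{rank} using a standard property of regular semisimple elements.
\begin{lem}
Let $V$ be a finite dimensional $G$--module and $\Phi:\h\times\g\to V$ an $N_G(T)$--equivariant polynomial map, homogeneous of degree $d$ in its second argument. For large $j$ the map $(y,x)\mapsto\delta(y)^j\Phi(y,x)$ is the restriction of a $G$--equivariant polynomial map $\g\times\g\to V$, homogeneous of degree $d$ in its second argument.
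\end{lem}
\begin{proof}
By Chevalley's restriction theorem $\delta$ extends to an invariant on $\g$. Its non--vanishing locus is the set $\g^{\mathrm{rs}}$ of regular semisimple elements. The action map $G\times^{N_G(T)}\h^{\mathrm{reg}}\to\g^{\mathrm{rs}}$ is a bijective morphism of smooth complex varieties, hence an isomorphism. Therefore $(gy,x)\mapsto g\,\Phi(y,g^{-1}x)$ is a well--defined equivariant morphism $\g^{\mathrm{rs}}\times\g\to V$. Multiplication by a power of $\delta$ clears its denominators.
\end{proof}

\section{Covariants}
\subsection{}
\label{kostant}
In this section $\lambda=\sum_{i=1}^n l_i\alpha_i$ is a non--zero dominant weight in the root lattice, and $v_\lambda\in V_\lambda$ is a highest weight vector. Since $R$ is irreducible, every $l_i$ is positive. The eigenspace on which $\tau(s)$ acts by $s^{\hgt(\lambda)}$ for all $s$ is $\C v_\lambda$.
\begin{lem}
There is $F_0\in M_1(\lambda)$, homogeneous of degree $\hgt(\lambda)$, such that
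$$F_0(t_1e_1+\cdots+t_ne_n)=t_1^{l_1}\cdots t_n^{l_n}\,v_\lambda .$$
\end{lem}
\begin{proof}
The element $e$ is principal nilpotent. Kostant proved that evaluation at $e$ maps $M_1(\lambda)$ onto the vectors of $V_\lambda$ fixed by the centraliser $G^e$, and that $G^e$ lies in the unipotent radical of the positive Borel subgroup, \cite{kos}. So some covariant takes the value $v_\lambda$ at $e$. As $\tau(s)e=se$, the value at $e$ of its component of degree $d$ is scaled by $s^d$ under $\tau(s)$. Thus the component $F_0$ of degree $\hgt(\lambda)$ satisfies $F_0(e)=v_\lambda$. The formula now follows from $T$--equivariance.
\end{proof}

\subsection{}
\label{surj}
The next result links covariants of $G$ to coinvariants of $W$.
\begin{prop}
For every $k\geq1$ there is a linear surjection $Q(M_{k+n}(\lambda))\to D_k$ which lowers degrees by $\hgt(\lambda)$.
\end{prop}
\begin{proof}
Call the arguments $y_1,\ldots,y_k,x_1,\ldots,x_n$. Let $M'$ be the space of covariants which are homogeneous of degree $l_i$ in $x_i$ for each $i$. If $F\in M'$ and $y\in\h^k$, then $F(y,e_1,\ldots,e_n)$ has $T$--weight $\lambda$. So we can define $E:M'\to\C[\h^k]$ by
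$$F(y,e_1,\ldots,e_n)=E(F)(y)\,v_\lambda.$$

We first show that $E$ is surjective. By Lemma \ref{kostant}, the component in $M'$ of $F_0(x_1+\cdots+x_n)$ is sent to $1$. For $1\leq a\leq k$ and $1\leq i\leq n$ put
$$(\partial_{ai}F)(y,x)=\frac{d}{ds}\Big|_{s=0}F(y,x_1,\ldots,x_i+s[y_a,x_i],\ldots,x_n).$$
This operator preserves $M'$. For $y_a\in\h$ we have $[y_a,e_i]=\alpha_i(y_a)e_i$, and therefore
$$E(\partial_{ai}F)=l_i\,\alpha_i(y_a)\,E(F).$$
The $l_i$ are non--zero and the functions $\alpha_i(y_a)$ generate the algebra $\C[\h^k]$. Surjectivity follows.

The space $M''=M'\cap (A_{k+n})_+M_{k+n}(\lambda)$ is spanned by products $PF$ of multihomogeneous elements, with $P$ an invariant of positive degree. Let $d_i$ be the degree of $P$ in $x_i$. If some $d_i$ is positive then $\sum d_i\alpha_i\neq0$, and $T$--invariance forces $P(y,e_1,\ldots,e_n)=0$ for $y\in\h^k$. Otherwise $F\in M'$ and $P$ restricts to an element of $\C[\h^k]^W_+$. In both cases $E(PF)$ is zero in $D_k$. Thus $E$ induces a surjection $M'/M''\to D_k$. Finally, $M'/M''$ is a graded direct summand of $Q(M_{k+n}(\lambda))$.
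\end{proof}

\begin{cor}
The module $M_{n+1}(\lambda)$ has at least $|W|$ generators, and $M_{n+2}(\lambda)$ has at least $(h+1)^n$.
\end{cor}
\begin{proof}
We have $\dim D_1=|W|$, and Gordon has shown that $D_2$ has a quotient of dimension $(h+1)^n$, \cite{gor}.
\end{proof}

\subsection{}
\label{two}
If we ask only for a lower bound on the top degree, two arguments suffice.
\begin{prop}
The module $M_2(\lambda)$ has a generator of degree at least $N+\hgt(\lambda)$.
\end{prop}
\begin{proof}
Let $M'$ be the space of covariants $F(y,x)$ of degree $\hgt(\lambda)$ in $x$. For $y\in\h$ the element $\tau(s)$ fixes $y$ and scales $e$ by $s$. Hence $F(y,e)=E(F)(y)v_\lambda$ for some $E(F)\in\C[\h]$. For the same reason, a bihomogeneous invariant of positive degree in $x$ vanishes at $(y,e)$. By Chevalley's restriction theorem $J=E(M')$ is a graded $\C[\h]^W$--submodule of $\C[\h]$. As in the proof of Proposition \ref{surj}, we obtain a surjection
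$$Q(M_2(\lambda))\longrightarrow J/\C[\h]^W_+J$$
which lowers degrees by $\hgt(\lambda)$.

Let $\varphi\in\C[\h]$ and put $\nu(x)=\prod_{i=1}^n x_{\alpha_i}^{l_i}$. The map $(y,x)\mapsto\varphi(y)\nu(x)v_\lambda$ is $T$--equivariant, so
$$\Phi(y,x)=\sum_{w\in W}\varphi(w^{-1}y)\,\nu(\dot w^{-1}x)\,\dot w v_\lambda$$
is $N_G(T)$--equivariant. Every $l_i$ is positive, so $\nu(\dot w^{-1}e)\neq0$ only if $w\Pi=\Pi$, that is only if $w=1$. Thus $\Phi(y,e)=\varphi(y)v_\lambda$, and Lemma \ref{extend} gives $\delta^j\varphi\in J$ for large $j$. Now apply Lemma \ref{rank} with $\Omega$ trivial.
\end{proof}

\section{Invariants}
\subsection{}
\label{adjoint}
The adjoint representation is $V_\theta$. We use the Killing form $(\ ,\ )$ to pass from its covariants to invariants.
\begin{lem}
There is an injection $Q(M_m(\theta))\to Q(A_{m+1})$ which raises degrees by one.
\end{lem}
\begin{proof}
Let $z$ be the last argument. The map $F\mapsto(F,z)$ is an $A_m$--module isomorphism from $M_m(\theta)$ to the part of $A_{m+1}$ which is linear in $z$. If a product of two multihomogeneous invariants is linear in $z$, then one factor lies in $A_m$ and the other is linear in $z$. Hence $(F,z)\in(A_{m+1})_+^2$ if and only if $F\in(A_m)_+M_m(\theta)$.
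\end{proof}

\subsection{}
\label{omega}
For pairs of elements we must take account of the symmetries of the extended Dynkin diagram. Let $\Omega=\{w\in W: w\widetilde\Pi=\widetilde\Pi\}$. This group has order $f$, \cite[VI.2.3]{bou}. It is trivial in types $G_2$, $F_4$ and $E_8$.
\begin{lem}
Every linear character of $\Omega$ occurs in $D_1$ in degree $N$ or in degree $N-1$.
\end{lem}
\begin{proof}
The permutation representation of $\Omega$ on $\widetilde\Pi$ maps onto $\h^*\cong\h$. The kernel is spanned by the relation $\sum m_i\alpha_i=0$, which has positive coefficients and so is fixed by $\Omega$. Thus the permutation representation is $\C\oplus\h$. An element of $\Omega$ which fixes $\alpha_0$ preserves $\Pi$, and so is trivial. Hence $\C\oplus\h$ contains the regular representation of $\Omega$. The same is then true of $\ep\otimes(\C\oplus\h)$, which is the sum of the top two components of $D_1$.
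\end{proof}

\subsection{}
\label{pairs}
We can now treat $A_2$.
\begin{prop}
The ring $A_2$ has at least $|W|/f$ generators. One of them has degree at least $N+h-1$, and at least $N+h$ if $f=1$.
\end{prop}
\begin{proof}
Put $\mathfrak{c}=\C e_0+\cdots+\C e_n$ and $\mu(x)=\prod_{i=0}^n x_{\alpha_i}^{m_i}$. The $T$--invariant monomials on $\mathfrak{c}$ are the powers of $\mu$, which has degree $h$. Since $\Omega$ preserves the numbers $m_i$, there is a character $\chi$ of $\Omega$ with $\mu(\dot wx)=\chi(w)\mu(x)$ for $w\in\Omega$.

Let $A'$ be the space of invariants $F(y,x)$ of degree $h$ in $x$. The restriction of $F\in A'$ to $\h\times\mathfrak{c}$ has the form $E(F)(y)\mu(x)$. Invariance under $\dot w$, for $w\in\Omega$, gives $E(F)(w^{-1}y)=\chi(w)E(F)(y)$. So $J=E(A')$ is a graded $\C[\h]^W$--submodule of $\C[\h]^\chi$. An invariant whose degree in $x$ lies strictly between $0$ and $h$ vanishes on $\h\times\mathfrak{c}$. Hence $E$ maps $A'\cap(A_2)_+^2$ into $\C[\h]^W_+J$, and we obtain a surjection
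$$Q(A_2)\longrightarrow J/\C[\h]^W_+J$$
which lowers degrees by $h$.

Given $\varphi\in\C[\h]^\chi$, consider the $N_G(T)$--invariant function
$$\Phi(y,x)=\sum_{w\in W}\varphi(w^{-1}y)\,\mu(\dot w^{-1}x).$$
For $x\in\mathfrak{c}$ only the terms with $w\in\Omega$ survive, and each equals $\varphi(y)\mu(x)$. So $\delta^j\varphi\in J$ for large $j$, by Lemma \ref{extend}. The proposition follows from Lemmas \ref{rank} and \ref{omega}. When $f=1$ we have $D_1^\chi=D_1$, whose top degree is $N$.
\end{proof}

\section{Orthogonal groups}
\subsection{}
\label{orth}
Let $r\geq3$. Write $B_m$ for the ring of $O_r$--invariants of $m$ matrices of size $r\times r$, and $S_m$ for the ring of $O_r$--invariants of $m$ symmetric matrices. Here the diagonal sign matrices take over the role of $T$. The invariants we use are polarisations of the words considered by Kuzmin, \cite{kuz}.
\begin{prop}
For $m\geq r+1$ both $S_m$ and $B_m$ have a generator of degree $r(r+1)/2$.
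\end{prop}
\begin{proof}
The symmetric matrices form a direct summand of the $O_r$--module of all matrices, so $S_m$ is a graded retract of $B_m$. As in \ref{gens}, it is therefore enough to consider $S_{r+1}$.

Call the arguments $y,x_1,\ldots,x_r$, and let $S'$ be the space of invariants which are linear in each $x_i$. Let $E_{ij}$ be the matrix units and put $u_i=E_{i,i+1}+E_{i+1,i}$, with indices read modulo $r$. Define $E:S'\to\C[a_1,\ldots,a_r]$ by
$$E(F)=F(\diag(a_1,\ldots,a_r),u_1,\ldots,u_r).$$
Since $r\geq3$, the sets $\{i-1,i\}$ and $\{i,i+1\}$ meet only in $i$. It follows that
$$E\bigl(\tr(y^{b_1}x_1y^{b_2}x_2\cdots y^{b_r}x_r)\bigr)=a_1^{b_1}a_2^{b_2}\cdots a_r^{b_r},$$
so $E$ is surjective.

Suppose that an invariant $P$ is linear in $x_i$ for $i\in I$ and does not involve the other $x_i$, where $I$ is a non--empty proper subset of $\mathbb{Z}/r\mathbb{Z}$. Choose $j\in I$ with $j-1\notin I$. Conjugation by the reflection in the $j$th coordinate fixes all diagonal matrices, negates $u_j$, and fixes the other $u_i$ with $i\in I$. So $P$ vanishes at the point used to define $E$. An invariant of $y$ alone restricts to a symmetric polynomial in the $a_i$.

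Hence $E$ maps $S'\cap(S_{r+1})_+^2$ into the ideal generated by the symmetric polynomials without constant term. The quotient by this ideal is non--zero in degree $r(r-1)/2$. Therefore $Q(S_{r+1})$ is non--zero in degree $r+r(r-1)/2$.
\end{proof}

\subsection{}
\label{four}
The known upper bounds now give an exact value.
\begin{cor}
For $m\geq r+1$ the largest degree of a generator of $B_m$, or of $S_m$, lies between $r(r+1)/2$ and $d(r)$. For $r=4$ it equals $10$.
\end{cor}
\begin{proof}
By \cite[Theorem 7.1]{pro} the ring $B_m$ is generated by the traces of words in the matrices and their transposes. So $B_m$ is a graded quotient of the ring of $GL_r$--invariants of $2m$ matrices, and $S_m$ is a graded quotient of $B_m$. Both are therefore generated in degrees at most $d(r)$. The lower bound is Proposition \ref{orth}, and $d(4)=10$ by \cite{vl}.
\end{proof}

\section{Relations}
\subsection{}
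\label{double}
The \textit{ideal of relations} of a finitely generated connected graded algebra is the kernel of its presentation by a minimal homogeneous generating set. Two such presentations differ by a graded automorphism of the polynomial ring, so the degrees in which this ideal is generated are well--defined.
\begin{prop}
Let $K$ be a reductive group of rank $n$ and $V$ a finite dimensional $K$--module. Suppose that $\C[V^k]^K$ has a generator of degree $d\geq n+2$ for some $k$. Then for $m\geq d$ the ideal of relations of $\C[V^m]^K$ is not generated in degrees less than $2d$.
\end{prop}
\begin{proof}
Take a multihomogeneous generator of degree $d$. Its full polarisation $p\in\C[V^m]^K$ is linear in each of the first $d$ arguments and does not involve the others. Identifying arguments sends $p$ to a non--zero multiple of the original generator, so $p$ is non--zero in $Q(\C[V^m]^K)$. Extend $p$ to a minimal multihomogeneous generating set $p,p_1,\ldots,p_s$. This embeds the quotient $V^m/\!/K$ in $\C^{s+1}$.

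Suppose that the ideal of relations is generated in degrees less than $2d$. A homogeneous relation of such a degree has no constant term, has no linear term by minimality, and does not contain the monomial $p^j$ for any $j\geq2$. It therefore vanishes at $\xi=(1,0,\ldots,0)$. So $\xi$ lies in $V^m/\!/K$. Let $x=(x_1,\ldots,x_m)$ be a point of the unique closed orbit above $\xi$. Since $p(x)=1$, the vectors $x_1,\ldots,x_d$ are non--zero.

The torus $Z=\{t\in(\C^*)^d: t_1\cdots t_d=1\}$ acts on $V^m$ by scaling the first $d$ arguments. It commutes with $K$, fixes $p$ and rescales each $p_i$, so it fixes $\xi$. Hence it preserves the closed orbit $Kx$. In other words, the stabiliser $\Sigma$ of $x$ in $K\times Z$ projects onto $Z$. A maximal torus of $\Sigma$ then also projects onto $Z$, \cite[11.14]{bor}, and so has dimension at least $d-1$. On the other hand $\Sigma$ projects injectively to $K$, because $x_1,\ldots,x_d$ are non--zero. Thus $d-1\leq n$, a contradiction.
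\end{proof}
For $\mathfrak{sl}_2$ and $d=3$ the bound $2d$ is attained by the familiar relation which expresses $\tr(x[y,z])^2$ as a multiple of a Gram determinant.

\subsection{}
It remains to assemble the pieces.
\begin{proof}[Proof of Theorem \ref{main}]
By \ref{gens}, each statement on generators in (1) and (2) need only be proved for the smallest value of $m$.

The first claim of (1) is Proposition \ref{two}. The second is Proposition \ref{surj} with $k=1$, since $D_1$ is non--zero in every degree from $0$ to $N$. Part (2) follows from (1) and Lemma \ref{adjoint}, because $\hgt(\theta)+1=h$. Part (3) is Proposition \ref{pairs}.

By (2) the ring $A_{n+2}$ has a generator of degree exactly $N+h$. As $N\geq1$ and $h\geq n+1$, Proposition \ref{double} applies with $K=G$, $V=\g$ and $d=N+h$. This proves (4). Part (5) is Proposition \ref{orth} together with Corollary \ref{four}.
\end{proof}

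\begin{thebibliography}{99}
\bibitem{bor} A.~Borel, Linear algebraic groups, second edition. Graduate Texts in Mathematics, 126. Springer, New York, 1991.
\bibitem{bou} N.~Bourbaki, Groupes et alg\`ebres de Lie, Chapitres IV--VI. Hermann, Paris, 1968.
\bibitem{dm} H.~Derksen and V.~Makam, An exponential lower bound for the degrees of invariants of cubic forms and tensor actions, Adv. Math. 368 (2020), 107136.
\bibitem{for} E.~Formanek, Generating the ring of matrix invariants, in Ring theory, Lecture Notes in Math. 1197, Springer, Berlin, 1986, 73--82.
\bibitem{goel} D.~Goel, Improving Razmyslov's (1974) bound: the Nagata--Higman index is at most $n^2-2$ for $n\geq3$, arXiv:2611.26641.
\bibitem{gor} I.~Gordon, On the quotient ring by diagonal invariants, Invent. Math. 153 (2003), 503--518.
\bibitem{kos} B.~Kostant, Lie group representations on polynomial rings, Amer. J. Math. 85 (1963), 327--404.
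\bibitem{kuz} E.~N.~Kuzmin, On the Nagata--Higman theorem (Russian), in Mathematical structures, computational mathematics, mathematical modelling, Sofia, 1975, 101--107.
\bibitem{lop} A.~A.~Lopatin, On minimal generating systems for matrix $O(3)$--invariants, Linear Multilinear Algebra 59 (2011), 87--99.
\bibitem{pro} C.~Procesi, The invariant theory of $n\times n$ matrices, Adv. Math. 19 (1976), 306--381.
\bibitem{raz} Yu.~P.~Razmyslov, Trace identities of full matrix algebras over a field of characteristic zero, Math. USSR Izv. 8 (1974), 727--760.
\bibitem{vl} M.~Vaughan-Lee, An algorithm for computing graded algebras, J. Symbolic Comput. 16 (1993), 345--354.
\end{thebibliography}
\end{document}
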